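\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\boldsymbol{\beta}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\sign}{\operatorname{sign}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{assumption}{Assumption}
\newtheorem*{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[Sparse VAR forecasting without weak dependence]{Forecasting with High-Dimensional Vector Autoregressions without Weak Dependence or Correct Specification}
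\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oracle inequalities for regularized vector autoregressions are available when the model is correctly specified or when the data forget their past quickly. We show that forecasting requires neither. For every strictly stationary process with six moments and nondegenerate innovations, we construct in polynomial time a forecast whose mean squared error exceeds that of the best linear predictor based on $s$ out of $N$ regressors by $O(s\log(eN/s)/T)$, over a wide range of sparsity levels and lag orders. This is the minimax rate for independent data. The process may be nonlinear, long-range dependent or non-ergodic, and $N$ may be exponential in a power of $T$. The LASSO, like every rule that ignores the order of the observations, is not even uniformly consistent on this class.
\end{abstract}
\maketitle

\section{Introduction}

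Vector autoregressions (VARs) have been a standard forecasting device in economics since \citet{Sims80}. They are seldom believed to be the true model. Omitted variables, temporal aggregation, regime changes and nonlinear responses all make the errors of a finite-order VAR predictable. The realistic goal is to forecast as well as the best VAR would.

When there are more series than observations, one restricts attention to sparse coefficients and estimates them by a penalized method such as the LASSO. The theory of these methods needs sample moments to be close to population moments, and obtains this from a weak dependence condition. \citet{MMM19} point out that mixing conditions are hard to verify. They replace them by a mixingale condition on the conditional covariances, at the price of assuming that the VAR is correct in the mean, and name that assumption as a limitation their argument cannot remove. This leaves a basic question: how much must be assumed about dependence and specification in order to forecast at the rate available for independent data?

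\subsection{Our Contributions}

We show that no decay of dependence and no model are needed. Let $\{\y_t\}$ be a strictly stationary $n$-dimensional process, let $\x_t$ stack $p$ of its lags, and put $N=np$. Suppose that each series has six moments and that every linear combination of the regressors retains some randomness given the earlier past. We construct a forecast, computable in polynomial time from $T$ observations, such that
\begin{equation}\label{eq:intro}
\E(y_{T+1,i}-\widehat y_{T+1,i})^2\le \min_{|\be|_0\le s}\E(y_{T+1,i}-\x_{T+1}'\be)^2+c\,\frac{s\log(eN/s)}{T}.
\end{equation}
This holds, for instance, if $s^2\log(eN)\le T$ and $p^3\log^3(NT)\lesssim T$. The constant $c$ depends only on moment bounds, for the series and for the error of the best predictor, and on the level of nondegeneracy. The risk is that of the actual next observation, the leading constant is one, and the remainder cannot be improved even for independent Gaussian data. The result extends to weak sparsity. If the VAR is correct, the same procedure estimates its coefficients at the same rate, with no assumption on the persistence of volatility and without stationarity.

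A new procedure is necessary: every rule that treats the sample as an unordered collection has excess risk bounded away from zero on some process in the class. We also show that our nondegeneracy condition cannot be replaced by the usual bound on the smallest eigenvalue of $\E(\x_t\x_t')$.

The main idea is to apply an $\ell_1$-penalized regression to \emph{past forecasts} instead of past outcomes. The regret of a sequential forecaster against a coefficient vector $\be$ contains a negative term, the squared distance between its forecasts and $\x_t'\be$. If this term is large, it pays for later errors. If it is small, the past forecasts are almost noiseless linear measurements of $\be$, from which $\be$ can be recovered. Neither alternative uses a law of large numbers for the outcomes.

\subsection{Literature review}

\citet{BM15} and \citet{KC15} analyze the LASSO in stable Gaussian VARs. \citet{MMM19} allow sub-Weibull martingale difference errors, and \citet{SZZ26} study stochastic gradient methods in linear models with dependent data. Misspecification is allowed by \citet{WLT20} under mixing and by \citet{ASW23} under near-epoch dependence. \citet{ALW13} obtain fast sparse oracle inequalities for a Gibbs estimator under $\phi$-mixing. Under stationarity and ergodicity alone, universal forecasters are consistent but come with no rate \citep{MYA97}.

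The closest results belong to online learning. \citet{Ger13} proves sparse regret bounds of order $s\log(NT)$ for arbitrary bounded sequences. Together with the averaging over windows used by \citet{HJW21}, they yield a mixing-free forecast bound. However, the method integrates against a non-log-concave distribution on $\R^N$ and has no known polynomial-time guarantee. Its bound also contains $\log T$ and scales with the largest squared outcome. For efficient methods and arbitrary strongly convex losses, \citet{GW18} obtain an average regret of order $\min\{\sqrt s\,T^{-3/4},\sqrt{sN}/T\}$, up to logarithms, and ask whether $s/T$ is attainable. As a by-product, Proposition \ref{p:oco} shows that it is.

Several of our tools are known. We use multiplicative updates \citep{KW97,CMS07}, restarts around a preliminary estimate \citep{ANW12,GW18}, and increasing weights to remove a logarithm \citep{LSB12}. The penalized regression is the square-root LASSO \citep{BCW11}, used as a decoder that is stable at an unknown noise level \citep{PJ20}. The design is controlled by a conditional small-ball argument \citep{SMTJR18} and the transfer principle of \citet{Oli16}. To our knowledge, the recovery of the comparator from the forecasts and the resulting inequality \eqref{eq:intro} are new.

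\subsection{Organization of the Paper}

Section \ref{S:model} states the assumptions, and Section \ref{S:examples} gives processes that satisfy them. Section \ref{S:bounds} contains the procedure, the oracle inequalities and the lower bounds. Section \ref{S:discussion} discusses their scope. The proofs are in the appendices.

\subsection{Notation}

We write $|\bv|_a$ for the $\ell_a$ norm of a vector, $|\bv|_0$ for the number of its nonzero entries, and $\|Z\|_a=(\E|Z|^a)^{1/a}$. The indicator function is $I(\cdot)$, and $[z]_\tau=\max\{-\tau,\min\{z,\tau\}\}$ acts on vectors entry by entry. We let $\zeta_s(\be)$ be the $\ell_1$ norm of what remains of $\be$ after its $s$ largest entries in absolute value are removed. The letter $C$ stands for a universal constant that may change between occurrences.

\section{Model setup and Assumptions}\label{S:model}

Let $\{\y_t:t\in\mathbb Z\}$ take values in $\R^n$ and be adapted to a filtration $\{\F_t\}$, which may contain unobserved variables. We treat one equation at a time and write
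\[
Y_t=y_{t,i},\qquad \x_t=(\y_{t-1}',\dots,\y_{t-p}')'\in\R^N .
\]
The proofs use only that $Y_t$ is $\F_t$-measurable and $\x_t$ is $\F_{t-1}$-measurable, so any other list of predetermined regressors is allowed. We observe $(\x_t,Y_t)$ for $t=1,\dots,T$, together with $\x_{T+1}$. All bounds are non-asymptotic, and the process may depend on $T$.

\begin{assumption}[A1]
For some $r\ge6$ and $K<\infty$, $\|Y_t\|_r\le K$ and $\|x_{t,j}\|_r\le K$ for all $t$ and $j$.
\end{assumption}

\begin{assumption}[A2]
For some $\sigma\in(0,K]$ and some integer $\ell\ge1$, for all $t$ and all $\bv\in\R^N$ with $|\bv|_2=1$,
\[
\Pr\left(|\bv'\x_t|\ge\sigma\mid\F_{t-1-\ell}\right)\ge 1/2\quad\text{almost surely.}
\]
\end{assumption}

Assumption (A1) concerns unconditional moments of one series at a time. Conditional variances may be unbounded. The largest eigenvalue of $\E(\x_t\x_t')$ may be of order $N$, as in a factor model.

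Assumption (A2) is a conditional small-ball condition. It requires new randomness to enter the system, and does not require old randomness to be forgotten. In the examples $\ell=p$. It implies
\begin{equation}\label{eq:eig}
\E(\x_t'\bv)^2\ge\sigma^2|\bv|_2^2/2\quad\text{for all }\bv\in\R^N,
\end{equation}
and can be read as a conditional form of the usual eigenvalue condition. We put $\kappa=K/\sigma\ge1$.

Our basic inequality uses only (A1) and (A2). Each of the next two assumptions is used for one of its consequences, and they are never needed together.

\begin{assumption}[A3]
The process $\{(\x_t,Y_t)\}$ is strictly stationary.
\end{assumption}

\begin{assumption}[A4]
For some $\be^*\in\R^N$, $\E(Y_t-\x_t'\be^*\mid\F_{t-1})=0$ for all $t$.
\end{assumption}

\section{Examples}\label{S:examples}

We verify (A2) for three families. In each of them the constant $\sigma$ does not depend on $n$, $p$ or the memory of the process.

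\begin{example}[Arbitrary conditional mean and covariance]
Let $\y_t=\mathbf m_t+\mathbf H_t^{1/2}\bs\xi_t$, where $\mathbf m_t$ and $\mathbf H_t\succeq h\mathbf I$ are $\F_{t-1}$-measurable. Suppose that $\bs\xi_t$ is independent of $\F_{t-1}$ and that $\bv'\bs\xi_t$ has a density bounded by $D$ for every unit vector $\bv$. Given $\F_{t-1}$, the density of $\bv'\y_t$ is then at most $D/\sqrt h$. Hence (A2) holds for $p=\ell=1$ with $\sigma=\sqrt h/(4D)$. Threshold, Markov switching and long memory means are allowed, as are GARCH and stochastic volatility covariances.
\end{example}

\begin{example}[Any process observed with noise]
Let $\y_t=\mathbf z_t+\bs\xi_t$, where $\{\mathbf z_t\}$ is arbitrary and the $\bs\xi_t$ are i.i.d.\ $\mathsf N(\mathbf 0,h\mathbf I)$, independent of $\{\mathbf z_t\}$. Let $\F_t$ be generated by the whole path of $\mathbf z$ and by $\bs\xi_u$, $u\le t$. Given $\F_{t-1-p}$, the variable $\bv'\x_t$ is normal with variance $h$. Hence (A2) holds for every $p$, with $\ell=p$ and $\sigma=\sqrt h/2$. This covers factor models with arbitrary factor dynamics. In distribution, it also covers every stationary Gaussian process whose spectral density is at least $(h/2\pi)\mathbf I$.
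\end{example}

\begin{example}[Nonlinear autoregressions with stochastic covariance]\label{ex:sv}
Let
\[
\y_t=\mathbf m_t(\y_{t-1},\y_{t-2},\dots)+\mathbf H_t^{1/2}\bs\xi_t,\qquad \mathbf H_t\succeq h\mathbf I .
\]
The functions $\mathbf m_t$ and matrices $\mathbf H_t$ form an arbitrary exogenous sequence, whose whole path belongs to every $\F_t$, and $\bs\xi_t\sim\mathsf N(\mathbf 0,\mathbf I)$ is independent of $\F_{t-1}$. Suppose that $\mathbf m_t$ is $c_k$-Lipschitz in its $k$th argument for the Euclidean norm, with $a=1+\sum_kc_k<\infty$. No contraction is required. Then (A2) holds for every $p$, with $\ell=p$ and $\sigma=\sqrt h/(4a)$.

To see this, condition on $\F_{t-1-p}$ and compare the laws of $\x_t$ and $\x_t\pm2\sigma\bv$. Their successive conditional distributions are normal with equal covariances. By Young's convolution inequality, the squared differences of the conditional means sum to at most $4\sigma^2a^2$. The Kullback--Leibler divergence is therefore at most $2\sigma^2a^2/h=1/8$, and the total variation distance is at most $1/4$. The interval $(-\sigma,\sigma)$ and its translates by $\pm2\sigma$ are disjoint, so $3\Pr(|\bv'\x_t|<\sigma\mid\F_{t-1-p})-1/2\le1$, which is (A2).

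This family contains the stochastic covariance VAR in Example 4 of \citet{MMM19}, with $c_k$ the spectral norm of the $k$th coefficient matrix and $h$ the smallest eigenvalue of the intercept in the covariance equation.
\end{example}

\section{Forecasting and estimation bounds}\label{S:bounds}

The procedure takes as inputs the constants in (A1)--(A2) and an integer $s_0\in[1,N]$. The choice $s_0=1$ requires no knowledge of the sparsity. Set
\[
L=\log\frac{eN}{s_0},\qquad \Lambda=\log(12\kappa N^2T),\qquad
\tau=K\Big(\frac TL\Big)^{\frac1{r-2}},\qquad \bar s=\Big(\frac TL\Big)^{\frac{r-4}{r-2}},
\]
and assume throughout that $T\ge L$. Write $\tilde Y_t=[Y_t]_\tau$ and $\tilde\x_t=[\x_t]_\tau$. Let $J=\lfloor\log_2(T+1)\rfloor$ and $U=2^J-1\le T$. Divide $\{1,\dots,U\}$ into the blocks $I_k=\{2^k,\dots,2^{k+1}-1\}$ of lengths $m_k=2^k$, $k=0,\dots,J-1$. Note that $m_{J-1}>T/4$. Each block starts from a preliminary coefficient vector $\ba^{(k)}$, which we call its \emph{anchor}, with $\ba^{(0)}=\mathbf 0$.

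\medskip\noindent\emph{Step 1: forecasts within block $k$.}
Put $\ba=\ba^{(k)}$ and $M=M_k=2^{-20}\sigma^2m_k$. Each coordinate $j$ keeps its own state $(\lambda,V,W^+,W^-)$, equal to $(4L\tau^2/M,0,1,1)$ at the start of the block. At date $t$ compute
\begin{equation}\label{eq:rule}
b_{t,j}=a_jI(|a_j|>\lambda)+\frac{s_0}{N}\lambda\,(W^+-W^-),\qquad f_t=[\tilde\x_t'\bb_t]_\tau .
\end{equation}
After observing $Y_t$, put $g_{t,j}=(\tilde Y_t-f_t)\tilde x_{t,j}$ and update
\begin{equation}\label{eq:update}
W^\pm\leftarrow W^\pm\Big(1\pm\frac{L\,g_{t,j}}{M\lambda}\Big),\qquad V\leftarrow V+g_{t,j}^2 .
\end{equation}
If now $V\ge M^2\lambda^2/L$, replace the state by $(2\lambda,0,1,1)$. Thus $\lambda$ tracks the noise level of coordinate $j$, and the anchor is discarded in that coordinate once it falls below this level.

\medskip\noindent\emph{Step 2: the next anchor.}
Let $\X_k$ be the matrix with untruncated rows $\x_t'$, $t\in I_k$, and let $\mathbf f_k=(f_t)_{t\in I_k}$. Put $\nu_j^2=m_k^{-1}\sum_{t\in I_k}x_{t,j}^2$, $|\bv|_\nu=\sum_j\nu_j|v_j|$ and $\gamma_k^2=32\ell\Lambda/m_k$. With a fixed measurable rule for breaking ties, take
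\begin{equation}\label{eq:anchor}
\ba^{(k+1)}\in\operatorname*{arg\,min}_{|\bv|_2\le3\kappa}\Big\{m_k^{-1/2}|\mathbf f_k-\X_k\bv|_2+\gamma_k|\bv|_\nu\Big\}.
\end{equation}
The coefficient estimator is $\widehat\be=\ba^{(J)}$.

\medskip\noindent\emph{Step 3: the forecast of $Y_{T+1}$.}
For $t\le U$, let $f^{(t)}$ be the $t$th forecast produced by Steps 1 and 2 when they are started at date $T+2-t$ instead of date $1$. Each $f^{(t)}$ is a forecast of $Y_{T+1}$. Define
\begin{equation}\label{eq:forecast}
\widehat Y_{T+1}=\sum_{t=1}^U\omega_tf^{(t)},\qquad \omega_t=\frac{m_k^3}{\sum_{i<J}m_i^4}\quad(t\in I_k).
\end{equation}
The weights sum to one. The whole computation takes $O(NT^2)$ arithmetic operations and at most $TJ$ second-order cone programs. It suffices to solve these to within $K/\sqrt T$ of their optimal values.

\medskip
The usual analysis of the LASSO has two parts, a deviation bound for the score and restricted strong convexity of the loss. Without weak dependence or correct specification, the score at the best sparse predictor need not be small. We replace the first part by a deterministic inequality, beginning with a single coordinate.

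\begin{lemma}\label{l:coord}
Run the coordinate rule of Step 1 with any $M>0$ and anchor $a\in\R$ on any finite sequence with $|g_t|\le2\tau^2$. For every $u\in\R$,
\[
\sum_tg_t(u-b_t)\le16M(u-a)^2+\frac{64L}{M}\Big(I(u\ne0)+\frac{s_0}N\Big)\Big(\sum_tg_t^2+4L\tau^4\Big).
\]
\end{lemma}

When $u=0$ the size of the scores is multiplied by $s_0/N$, even if the anchor is not zero. A regressor that was wrongly selected and later becomes very volatile therefore does little harm. This is why marginal moments suffice in exponentially high dimension.

\begin{definition}[Admissible comparator]
A pair $(\be,s)$ is \emph{admissible} if $|\be|_0\le s$, $s_0\le s\le2\bar s$ and $|\be|_2\le3\kappa$. For such a pair write
\[
e_t=\tilde Y_t-f_t,\quad \tilde\varepsilon_t=\tilde Y_t-\tilde\x_t'\be,\quad w_t=\tilde\x_t'\be-f_t,\quad
Q_t=\sum_{j}\Big(I(\beta_j\neq0)+\frac{s_0}N\Big)\tilde x_{t,j}^2 .
\]
\end{definition}

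\begin{proposition}[Pathwise Deviation Bound]\label{p:db}
For every admissible pair, every $k<J$ and every realization of the data,
\begin{multline*}
\sum_{t\in I_k}\Big(e_t^2-\tilde\varepsilon_t^2+\frac{w_t^2}2\Big)\le32M_k|\ba^{(k)}-\be|_2^2\\
+C\Big\{\frac{L}{M_k}\sum_{t\in I_k}\tilde\varepsilon_t^2Q_t+\frac{L^2\tau^2}{M_k^2}\sum_{t\in I_k}Q_t^2+\frac{sL^2\tau^4}{M_k}\Big\}.
\end{multline*}
\end{proposition}

The Gram matrix need not be close to its expectation either. It is nevertheless bounded from below in the following sense.

\begin{proposition}[Restricted Strong Convexity]\label{p:rsc}
Under (A1) and (A2), the event
\[
\mathcal B_k=\Big\{m_k^{-1/2}|\X_k\bv|_2\ge\frac\sigma4|\bv|_2-\gamma_k|\bv|_\nu\ \text{ for all }\bv\in\R^N\Big\}
\]
satisfies $\Pr(\mathcal B_k^c)\le C(\ell\Lambda/m_k)^3$.
\end{proposition}

It follows that the next anchor is close to any sparse vector whose predictions were close to ours.

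\begin{lemma}\label{l:anchor}
Under (A1) and (A2), for every admissible pair and every $k<J$,
\[
\sigma^2\E|\ba^{(k+1)}-\be|_2^2\le\frac{512}{m_k}\sum_{t\in I_k}\E w_t^2+C\kappa^6K^2\Big\{\frac{sL}T+\Big(\frac{s\ell\Lambda}{m_k}\Big)^3\Big\}.
\]
\end{lemma}

The sum of the $w_t^2$ is on the left in Proposition \ref{p:db} and on the right in Lemma \ref{l:anchor}. Each block thus pays for the anchor error of the next one. To state the outcome, let $K_{\be}=\max\{K,\max_{t\le T}\|Y_t-\x_t'\be\|_3\}$ and, for a sufficiently large universal constant $C_0$,
\[
\mathcal R(\be,s)=C_0\,\kappa^6K_{\be}^2\Big\{\frac{sL}{T}+\Big(\frac{s\ell\Lambda}{T}\Big)^3\Big\}+\frac{K^2\zeta_s(\be)^2}{s}.
\]

\begin{theorem}\label{t:avg}
Suppose (A1) and (A2) hold. For every integer $s\in[s_0,\bar s]$ and every $\be$ with $|\be|_2^2\le8\kappa^2$ and $\zeta_s(\be)\le1$,
\begin{equation}\label{eq:master}
\sum_{t=1}^U\omega_t\,\E\big[(Y_t-f_t)^2-(Y_t-\x_t'\be)^2\big]+2^{-12}\sigma^2\,\E|\widehat\be-\be|_2^2\le\mathcal R(\be,s).
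\end{equation}
\end{theorem}

Our main result follows from this inequality.

\begin{theorem}\label{t:main}
Suppose (A1) and (A2) hold, and let $s\in[s_0,\bar s]$ be an integer.
\begin{enumerate}
\item[(a)] Under (A3), for every $\be\in\R^N$ with $\zeta_s(\be)\le1$,
\[
\E(Y_{T+1}-\widehat Y_{T+1})^2\le\E(Y_{T+1}-\x_{T+1}'\be)^2+\mathcal R(\be,s).
\]
\item[(b)] Under (A4), if $\zeta_s(\be^*)\le1$, then $\E|\widehat\be-\be^*|_2^2\le2^{12}\sigma^{-2}\,\mathcal R(\be^*,s)$.
\end{enumerate}
\end{theorem}

If $\be$ is $s$-sparse, the last term of $\mathcal R$ vanishes. The window $\ell$ enters only the cubic term, which is at most $sL/T$ when $s^2(\ell\Lambda)^3\le LT^2$. Taking $s_0=s$ gives \eqref{eq:intro}. Taking $s_0=1$ gives the rate $s\log(eN)/T$ for all such $s$ at once. With six moments the range of sparsity is $s\le(T/L)^{1/2}$, and the exponent tends to one as $r$ grows.

\begin{corollary}[Weak sparsity]\label{c:weak}
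Let $s_0=1$ and $(\ell\Lambda)^3\le TL^2$. Suppose that $\sum_j|\beta_j|^q\le R_q$, where $0\le q<1$, $0^0=0$, and $1\le R_q\le\frac12(T/L)^{(1-q)/2}$. Then Theorem \ref{t:main} applies to $\be$ with an $s$ for which
\[
\mathcal R(\be,s)\le C\kappa^6K_{\be}^2\,R_q\Big(\frac{\log(eN)}T\Big)^{1-q/2}.
\]
\end{corollary}

\subsection{Lower bounds}

Call $\E(Y_{T+1}-\widehat Y)^2-\min_{|\be|_0\le s}\E(Y_{T+1}-\x_{T+1}'\be)^2$ the \emph{excess risk} of a forecast $\widehat Y$.

The rate in \eqref{eq:intro} is optimal. The regression with i.i.d.\ standard normal regressors and errors and $|\be|_2\le1$ satisfies (A1)--(A4). In that model, projecting a forecast on the linear functions of $\x_{T+1}$ gives an estimator of $\be$ whose mean squared error is at most the excess risk. The minimax value of that error is at least a constant times $s\log(eN/s)/T$ when this quantity is below one \citep{RWY11,Ver12}.

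Call a forecast \emph{order-blind} if it is a possibly randomized function of $\x_{T+1}$ and of the unordered collection of pairs $(\x_t,Y_t)$, $t\le T$. Examples are the LASSO, ridge, SCAD and best subset forecasts, tuned by an information criterion or by cross-validation with random folds.

\begin{proposition}\label{p:lower}
Let $N=s=1$ and $T\ge100$.
\begin{enumerate}
\item[(a)] Every order-blind forecast has excess risk at least $1/15$ for some process satisfying (A1)--(A3) with $K=\sigma=\ell=1$.
\item[(b)] Every forecast has excess risk at least $\log(T/2)/(3T)$ for some strictly stationary process with $|x_t|\le1$, $|Y_t|\le1$ and $\E x_t^2=1/2$.
\end{enumerate}
\end{proposition}

On the processes of part (a), the forecast \eqref{eq:forecast} has excess risk $O(1/T)$. Part (b) shows that Theorem \ref{t:main}(a) fails, for every procedure, if (A2) is replaced by \eqref{eq:eig}. Its mechanism, a regime entered at a uniformly distributed time, is the one used for Markov chains by \citet{HJW21}.

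\section{Discussion}\label{S:discussion}

Weak dependence is needed to learn population projection coefficients, which a single trajectory of a non-ergodic process does not even identify. Theorem \ref{t:main} shows that it is not needed to forecast as well as those coefficients would. With nondegenerate innovations, and in the stated range of $s$ and $\ell$, the worst stationary process is no harder than independent data, up to a constant, and the optimal rate is reached in polynomial time.

In comparison with \citet{MMM19}, part (a) drops the VAR model, the martingale difference errors, the decay of the impulse responses and the mixingale condition. It also replaces sub-Weibull tails by six moments. Our assumptions are not weaker in every respect: theirs allow singular conditional covariances, for which (A2) may fail. Moreover, their bounds hold with high probability for all equations jointly, whereas ours hold in expectation for each equation, and hence for the total forecast error.

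There are other limitations. The procedure needs an upper bound for $K$ and $\ell$ and a lower bound for $\sigma$. Its numerical constants were chosen to simplify the proofs, and we make no claim about performance in small samples. Integrated regressors make $K$ grow with $T$ and are not usefully covered. Finally, we do not know whether four moments would suffice in (A1).

\appendix
\numberwithin{equation}{section}

\section{Proof of main results}

\subsection{Proof of Lemma \ref{l:coord}}

Put $\rho=s_0/N=e^{1-L}$. Call a maximal run of dates with a common value of $\lambda$ a \emph{stage}. Fix a stage, and let $\eta=L/(M\lambda)$, $z=u-aI(|a|>\lambda)$ and $\theta=\sum g_t$, where sums run over the stage.

Since $\lambda\ge4L\tau^2/M$, we have $\eta|g_t|\le1/2$. The reset rule gives $\eta^2\sum g_t^2\le L+1/4$. As $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, the values of $W^\pm$ after the last update of the stage satisfy
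\[
\rho\,(W^++W^-)\ge\rho\,e^{\eta|\theta|-L-1/4}\ge e^{\xi},\qquad \xi:=\eta|\theta|-2L .
\]
By \eqref{eq:update}, the sum $W^++W^-$ changes at date $t$ by $\eta g_t(W^+-W^-)$. Therefore
\[
\sum g_t(u-b_t)=z\theta-\frac{\rho\lambda}{\eta}(W^++W^--2)\le\frac1\eta\big(2L|z|+|z|\xi-\lambda e^\xi+2\rho\lambda\big).
\]
For $z\ne0$, the maximum of $|z|\xi-\lambda e^\xi$ over $\xi$ is $|z|\{\log(|z|/\lambda)-1\}\le|z|^{3/2}\lambda^{-1/2}$. The last bound also holds for $z=0$. Since $1/\eta=M\lambda/L$ and $L\ge1$,
\begin{equation}\label{eq:stage}
\sum g_t(u-b_t)\le M\big(2|z|\lambda+|z|^{3/2}\lambda^{1/2}+2\rho\lambda^2\big).
\end{equation}

We now sum over stages. The values of $\lambda$ double, so over the stages with $\lambda\le A$ we have $\sum\lambda\le2A$, $\sum\lambda^{1/2}\le4A^{1/2}$ and $\sum\lambda^2\le\frac43A^2$. Let $\lambda_*$ be the value in the last stage.

If $u=0$, then $|z|=|a|I(\lambda<|a|)$, and the total of \eqref{eq:stage} is at most $M(8a^2+3\rho\lambda_*^2)$. For general $u$ we have $|z|\le A:=|u-a|+\lambda_*$, and the total is at most $M(8A^2+3\rho\lambda_*^2)$. In both cases it is at most
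\[
16M\big\{(u-a)^2+(I(u\ne0)+\rho)\lambda_*^2\big\}.
\]
Either $\lambda_*=4L\tau^2/M$, or the stage with value $\lambda_*/2$ was completed, in which case $\sum_tg_t^2\ge M^2\lambda_*^2/(4L)$. Hence $\lambda_*^2\le4LM^{-2}(\sum_tg_t^2+4L\tau^4)$, and the lemma follows. \qed

\subsection{Proof of Proposition \ref{p:db}}

Because $|\tilde Y_t|\le\tau$, the clipping in \eqref{eq:rule} gives $e_t(\tilde\x_t'\bb_t-f_t)\le0$. Since $\tilde\varepsilon_t=e_t-w_t$,
\[
e_t^2-\tilde\varepsilon_t^2+w_t^2=2e_tw_t\le2\sum_jg_{t,j}(\beta_j-b_{t,j}).
\]
We have $|g_{t,j}|\le2\tau^2$, so Lemma \ref{l:coord} applies to each coordinate. The weights in $Q_t$ sum to at most $2s$, and we obtain
\[
\sum_{t\in I_k}(e_t^2-\tilde\varepsilon_t^2+w_t^2)\le32M_k|\ba^{(k)}-\be|_2^2+\frac{128L}{M_k}\Big(\sum_{t\in I_k}e_t^2Q_t+8sL\tau^4\Big).
\]
As $|e_t|\le2\tau$, we have $|e_t|\le|\tilde\varepsilon_t|+\min\{|w_t|,2\tau\}$, and hence $e_t^2\le2\tilde\varepsilon_t^2+4\tau|w_t|$. The claim now follows from
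\[
\frac{512L\tau Q_t}{M_k}|w_t|\le\frac{w_t^2}2+\frac12\Big(\frac{512L\tau Q_t}{M_k}\Big)^2 .
\]
\qed

\subsection{Proof of Proposition \ref{p:rsc}}

We omit the index $k$. There is nothing to prove if $m<16\ell\Lambda$. Otherwise let $d=\lfloor m/(16\ell\Lambda)\rfloor$, so that $\gamma^{-2}\le d\le T$.

Consider first vectors with at most $d$ nonzero entries. Put $\bar\nu=K\sqrt{NT}$ and $\epsilon=\sigma/(4\bar\nu\sqrt d)$. For each support of size $\min\{d,N\}$, choose an $\epsilon$-net of its unit sphere with at most $(3/\epsilon)^d$ points. The total number of points is at most $(3N/\epsilon)^d\le e^{d\Lambda}$. By Lemma \ref{l:smallball}, all of them satisfy $m^{-1/2}|\X\bv|_2\ge\sigma/2$, except with probability
\[
e^{d\Lambda-m/(8\ell)}\le e^{-m/(16\ell)}\le C(\ell/m)^3 .
\]
Jensen's inequality gives $\E\nu_j^6\le K^6$, so $\Pr(\max_j\nu_j>\bar\nu)\le NK^6/\bar\nu^6\le m^{-3}$. Assume from now on that neither exceptional event occurs. A unit vector $\bv$ with $|\bv|_0\le d$ has a net point $\bv_0$ with $m^{-1/2}|\X(\bv-\bv_0)|_2\le|\bv-\bv_0|_\nu\le\bar\nu\sqrt d\,\epsilon=\sigma/4$. Consequently
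\begin{equation}\label{eq:sparse}
m^{-1/2}|\X\bv|_2\ge(\sigma/4)|\bv|_2\quad\text{whenever }|\bv|_0\le d .
\end{equation}
In particular every $\nu_j$ is positive.

We pass to an arbitrary $\bv\ne\mathbf 0$ by random sparsification, with the data held fixed. Let $\mathbf Z$ equal $\sign(v_j)|\bv|_\nu/\nu_j$ times the $j$th basis vector with probability $\nu_j|v_j|/|\bv|_\nu$. Let $\bar{\mathbf Z}$ be the average of $d$ independent copies. Then $\E_{\mathbf Z}\bar{\mathbf Z}=\bv$, $|\bar{\mathbf Z}|_0\le d$ and $m^{-1}|\X\mathbf Z|_2^2=|\bv|_\nu^2$. By \eqref{eq:sparse},
\[
\frac{\sigma^2}{16}|\bv|_2^2\le\frac{\sigma^2}{16}\E_{\mathbf Z}|\bar{\mathbf Z}|_2^2\le\frac1m\E_{\mathbf Z}|\X\bar{\mathbf Z}|_2^2\le\frac1m|\X\bv|_2^2+\frac{|\bv|_\nu^2}{d}.
\]
Take square roots and use $d^{-1/2}\le\gamma$. \qed

\subsection{Proof of Lemma \ref{l:anchor}}

We again omit $k$. Let $S$ be the support of $\be$, $\ba=\ba^{(k+1)}$, $\bs\Delta=\ba-\be$ and $\varrho=m^{-1/2}|\mathbf f-\X\be|_2$. The vector $\be$ is feasible in \eqref{eq:anchor}. By optimality and the triangle inequality,
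\[
m^{-1/2}|\X\bs\Delta|_2\le2\varrho+\gamma(|\be|_\nu-|\ba|_\nu)\le2\varrho+\gamma(|\bs\Delta_S|_\nu-|\bs\Delta_{S^c}|_\nu).
\]
On $\mathcal B$ this gives
\[
\frac\sigma4|\bs\Delta|_2\le2\varrho+2\gamma|\bs\Delta_S|_\nu\le2\varrho+2\gamma\Big(\sum_{j\in S}\nu_j^2\Big)^{1/2}|\bs\Delta|_2 .
\]
Let $\mathcal G=\{\gamma^2\sum_{j\in S}\nu_j^2\le\sigma^2/256\}$. On $\mathcal B\cap\mathcal G$ we conclude that $\sigma|\bs\Delta|_2\le16\varrho$.

Since $\|\sum_{j\in S}\nu_j^2\|_3\le sK^2$, Markov's inequality gives $\Pr(\mathcal G^c)\le C(\kappa^2s\ell\Lambda/m)^3$. Also, $\sigma|\bs\Delta|_2\le6K$ always. With Proposition \ref{p:rsc},
\[
\sigma^2\E|\bs\Delta|_2^2\le256\,\E\varrho^2+C\kappa^6K^2(s\ell\Lambda/m)^3 .
\]
Finally, $\varrho^2\le2m^{-1}\sum_t\{w_t^2+((\x_t-\tilde\x_t)'\be)^2\}$, and Lemma \ref{l:trunc}(i) completes the proof.

An optimization error of $K/\sqrt T$ in \eqref{eq:anchor} replaces $\varrho$ by $\varrho+K/(2\sqrt T)$. Grouping this extra term with the truncation error changes only the constant $C$. \qed

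\subsection{Proof of Theorem \ref{t:avg}}

\noindent\textbf{a) Admissible comparators.}
Let $(\be,s)$ be admissible. Put
\[
R_k=\sum_{t\in I_k}\E\big[(Y_t-f_t)^2-(Y_t-\x_t'\be)^2\big],\qquad D_k=\sum_{t\in I_k}\E w_t^2,\qquad D_{-1}=0 .
\]
The definitions of $\tau$ and $\bar s$, together with $r\ge6$, give
\[
\frac{sL\tau^2}{T}=\frac{s}{\bar s}K^2\le2K^2,\qquad \frac{L\tau^4}{T}\le K^4 .
\]
By these relations and Lemma \ref{l:trunc}(iii), the three terms in braces in Proposition \ref{p:db} have expectations at most
\[
C\kappa^4K_{\be}^2\,sL,\qquad C\kappa^4K^2\,\frac{sLT}{m_k},\qquad C\kappa^2K^2\,\frac{sLT}{m_k},
\]
respectively. Since $32M_k=2^{-15}\sigma^2m_k$ and $m_k=2m_{k-1}$, Lemma \ref{l:anchor} gives, for $k\ge1$,
\[
32M_k\,\E|\ba^{(k)}-\be|_2^2\le\frac{D_{k-1}}{32}+C\kappa^6K^2\Big\{sL+\frac{(s\ell\Lambda)^3}{m_k^2}\Big\}.
\]
This also holds for $k=0$, because $\sigma|\be|_2\le3K$. Take expectations in Proposition \ref{p:db} and remove the truncation by Lemma \ref{l:trunc}(ii). The result is
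\[
R_k+\frac{D_k}2\le\frac{D_{k-1}}{32}+C\kappa^6K_{\be}^2\Big\{\frac{sLT}{m_k}+\frac{(s\ell\Lambda)^3}{m_k^2}\Big\}.
\]
Multiply by $m_k^3$ and sum over $k$. Because $m_k^3/32=m_{k-1}^3/4$ and $\sum_{k<J}m_k\le T$,
\[
\sum_{k<J}m_k^3\Big(R_k+\frac{D_k}4\Big)\le C\kappa^6K_{\be}^2\big\{sLT^3+(s\ell\Lambda)^3T\big\}.
\]
Divide by $\sum_{k<J}m_k^4$, which lies between $(T/4)^4$ and $2m_{J-1}^4$, and keep only the last $D_k$:
\[
\sum_{t=1}^U\omega_t\,\E\big[(Y_t-f_t)^2-(Y_t-\x_t'\be)^2\big]+\frac{D_{J-1}}{8m_{J-1}}\le C\kappa^6K_{\be}^2\Big\{\frac{sL}T+\Big(\frac{s\ell\Lambda}T\Big)^3\Big\}.
\]
By Lemma \ref{l:anchor} with $k=J-1$, we may replace $D_{J-1}/(8m_{J-1})$ by $2^{-12}\sigma^2\E|\widehat\be-\be|_2^2$, after increasing $C$.

\medskip\noindent\textbf{b) General comparators.}
Let $\be$ and $s$ be as in the theorem, and put $\zeta=\zeta_s(\be)$. If $\zeta=0$, part a) applies. Otherwise let $S$ index the $s$ largest entries of $\be$. Independently of the data, draw $\mathbf Z_1,\dots,\mathbf Z_s$ i.i.d., equal to $\zeta\sign(\beta_j)$ times the $j$th basis vector with probability $|\beta_j|/\zeta$, $j\notin S$. Set $\be^\circ=\be_S+s^{-1}\sum_i\mathbf Z_i$.

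Every realization satisfies $|\be^\circ|_0\le2s$ and $|\be^\circ|_2^2\le8\kappa^2+1\le9\kappa^2$, so $(\be^\circ,2s)$ is admissible. Moreover $K_{\be^\circ}\le K_{\be}+2K\le3K_{\be}$. Since $\E_{\mathbf Z}\be^\circ=\be$,
\[
\E_{\mathbf Z}\E(Y_t-\x_t'\be^\circ)^2\le\E(Y_t-\x_t'\be)^2+\frac{K^2\zeta^2}s,\qquad
\E_{\mathbf Z}|\widehat\be-\be^\circ|_2^2\ge|\widehat\be-\be|_2^2 .
\]
Applying part a) to each realization and averaging gives \eqref{eq:master}. \qed

\subsection{Proof of Theorem \ref{t:main}}

(a) By (A3), the pair $(Y_{T+1},f^{(t)})$ has the same law as $(Y_t,f_t)$. By convexity,
\[
\E(Y_{T+1}-\widehat Y_{T+1})^2\le\sum_{t=1}^U\omega_t\,\E(Y_t-f_t)^2 .
\]
The risk of $\be$ does not depend on the date, so the claim follows from Theorem \ref{t:avg} when $|\be|_2^2\le8\kappa^2$. Otherwise \eqref{eq:eig} gives $\|\x_t'\be\|_2>2K$, and so $\|Y_t-\x_t'\be\|_2>K\ge\|Y_t\|_2$. The claim then follows from the one for the zero vector, because $\mathcal R(\mathbf 0,s)\le\mathcal R(\be,s)$.

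(b) Under (A4), $\E(\x_t'\be^*)^2\le\E Y_t^2\le K^2$, and \eqref{eq:eig} gives $|\be^*|_2^2\le2\kappa^2$. The forecast $f_t$ is $\F_{t-1}$-measurable, so
\[
\E\big[(Y_t-f_t)^2-(Y_t-\x_t'\be^*)^2\big]=\E(f_t-\x_t'\be^*)^2\ge0 .
\]
The sum in \eqref{eq:master} can therefore be dropped. \qed

\subsection{Proof of Corollary \ref{c:weak}}

Take $s=\lceil R_q(T/L)^{q/2}\rceil$. Then $s\le2R_q(T/L)^{q/2}\le(T/L)^{1/2}\le\bar s$, and $(s\ell\Lambda/T)^3\le sL/T$. If $q=0$, then $\zeta_s(\be)=0$. If $q>0$, the entries beyond the $s$ largest are at most $(R_q/s)^{1/q}\le(L/T)^{1/2}$ in absolute value. Hence $\zeta_s(\be)\le R_q(L/T)^{(1-q)/2}\le1$ and $\zeta_s(\be)^2/s\le R_q(L/T)^{1-q/2}$. \qed

\subsection{Proof of Proposition \ref{p:lower}}

(a) Let $x_t$ be i.i.d.\ symmetric signs, and let $Y_t=c_tx_t$, where $\{c_t\}$ is a stationary sequence of signs independent of $\{x_t\}$. With $\F_t$ generated by $(Y_u,x_{u+1})$, $u\le t$, assumptions (A1)--(A3) hold with $K=\sigma=\ell=1$. The best linear predictor has risk $\operatorname{Var}(c_t)$.

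Let $S=\#\{1\le t\le T:c_t=1\}$. For an order-blind forecast, the law of $\widehat Yx_{T+1}$ given the sequence $\{c_t\}$ depends only on $S$. Denote its mean by $h(S)$. We may assume that it exists, since otherwise the risk is infinite in the first case below. By Jensen's inequality the risk is at least $\E(c_{T+1}-h(S))^2$.

First let the $c_t$ be i.i.d.\ with $\Pr(c_t=1)=\theta$. The excess risk is at least $\E(h(S)-(2\theta-1))^2$. If $\theta$ is uniform on $[0,1]$, then $S$ is uniform on $\{0,\dots,T\}$ and $\E(2\theta-1\mid S)=\mu_S:=(2S-T)/(T+2)$. Thus the excess risk, averaged over $\theta$, is at least
\[
\frac1{T+1}\sum_{S=1}^{T-1}(h(S)-\mu_S)^2 .
\]

Next let $c_t$ alternate between $T$ values $+1$ and $T$ values $-1$, with a uniformly distributed phase. Then $\operatorname{Var}(c_t)=1$ and $c_{T+1}=-c_1$. Each $S\in\{1,\dots,T-1\}$ arises from exactly two of the $2T$ phases, and these have opposite values of $c_1$. Bounding the loss by zero on the other two phases, we find that the excess risk is at least
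\[
\frac1T\sum_{S=1}^{T-1}h(S)^2-\frac1T .
\]
Since $h^2+(h-\mu)^2\ge\mu^2/2$, the two bounds add up to at least
\[
\frac{T(T-1)(T-2)}{6(T+1)(T+2)^2}-\frac1T>\frac2{15}\qquad(T\ge100).
\]
One of them therefore exceeds $1/15$.

(b) Let $x_t$ alternate between $T$ ones and $T$ zeros, with a uniformly distributed phase. Let $Y_t=c_tx_t$, where the $c_t$ are i.i.d.\ signs, independent of the phase, with $\Pr(c_t=1)=\theta$. The excess risk equals $\E(\widehat Y-(2\theta-1)x_{T+1})^2$.

For each $k=1,\dots,T$, with probability $1/(2T)$ the date $T+1$ is the $k$th date of a run of ones. The sample then reveals exactly $k-1$ of the $c_t$. Under the uniform prior on $\theta$, the Bayes risk for estimating $2\theta-1$ from $k-1$ signs is $2/\{3(k+1)\}$. The average excess risk is thus at least
\[
\frac1{3T}\sum_{k=1}^T\frac1{k+1}>\frac{\log(T/2)}{3T}.
\]
\qed

\section{Auxiliary Lemmata}

\subsection{Effect of truncation}

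\begin{lemma}\label{l:trunc}
Suppose (A1) holds. For every admissible pair and every $t\le U$,
\begin{enumerate}
\item[(i)] $\E((\x_t-\tilde\x_t)'\be)^2\le C\kappa^2K^2sL/T$;
\item[(ii)] $\E[(Y_t-f_t)^2-(Y_t-\x_t'\be)^2]\le\E[e_t^2-\tilde\varepsilon_t^2]+C\kappa^2K^2sL/T$;
\item[(iii)] $\E(\tilde\varepsilon_t^2Q_t)\le C\kappa^2K_{\be}^2K^2s$ and $\E Q_t^2\le4K^4s^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\|Z\|_r\le K$ and $1\le a\le r$, then $\E[|Z|^aI(|Z|>\tau)]\le K^r\tau^{a-r}$. Therefore
\begin{equation}\label{eq:tail}
\|Z-[Z]_\tau\|_a\le K(K/\tau)^{r/a-1}.
\end{equation}
Recall that $(K/\tau)^{r-2}=L/T$ and $(K/\tau)^{r-4}=1/\bar s$. Put $\varepsilon_t=Y_t-\x_t'\be$ and $B=1+|\be|_1\le4\kappa\sqrt s$.

Part (i) follows from \eqref{eq:tail} with $a=2$ and the triangle inequality.

For (ii), the bound $|e_t|\le2\tau$ gives $(Y_t-f_t)^2-e_t^2\le5Y_t^2I(|Y_t|>\tau)$, whose mean is at most $5K^2L/T$. By H\"older's inequality and \eqref{eq:tail} with $a=r/(r-1)$,
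\[
\E(\tilde\varepsilon_t^2-\varepsilon_t^2)\le\|\tilde\varepsilon_t-\varepsilon_t\|_{r/(r-1)}\|\tilde\varepsilon_t+\varepsilon_t\|_r\le2B^2K^2L/T .
\]

For (iii), the triangle inequality gives $\|Q_t\|_{r/2}\le2sK^2$, which proves the second claim. Take $a=2r/(r-2)\le3$. By \eqref{eq:tail} and $s\le2\bar s$,
\[
\|\tilde\varepsilon_t\|_a^2\le2K_{\be}^2+2B^2K^2/\bar s\le C\kappa^2K_{\be}^2 .
\]
The first claim follows from $\E(\tilde\varepsilon_t^2Q_t)\le\|\tilde\varepsilon_t\|_a^2\|Q_t\|_{r/2}$.
\end{proof}

\subsection{Lower tail in a fixed direction}

\begin{lemma}\label{l:smallball}
Under (A2), for every unit vector $\bv$,
\[
\Pr\big(m_k^{-1/2}|\X_k\bv|_2<\sigma/2\big)\le e^{-m_k/(8\ell)} .
\]
\end{lemma}

\begin{proof}
Let $Z_t=I(|\bv'\x_t|\ge\sigma)$ and $\delta_t=\E(Z_t\mid\F_{t-1-\ell})-Z_t$. Hoeffding's lemma gives $\E(e^{\delta_t}\mid\F_{t-1-\ell})\le e^{1/8}$, and $\delta_{t-\ell}$ is $\F_{t-1-\ell}$-measurable. Hence $\E\exp(\sum_{t\in A}\delta_t)\le e^{|A|/8}$ for each residue class $A$ of $I_k$ modulo $\ell$. H\"older's inequality over the $\ell$ classes yields
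\[
\E\exp\Big(\frac1\ell\sum_{t\in I_k}\delta_t\Big)\le e^{m_k/(8\ell)} .
\]
By Markov's inequality, $\sum_t\delta_t<m_k/4$ except with probability $e^{-m_k/(8\ell)}$. In that case (A2) gives $\sum_tZ_t>m_k/4$, and so $|\X_k\bv|_2^2\ge m_k\sigma^2/4$.
\end{proof}

\subsection{Sparse regret for strongly convex losses}

Lemma \ref{l:coord} also answers the question of \citet{GW18} mentioned in the introduction. The constraint is handled by the reduction of \citet{CO18}.

\begin{proposition}\label{p:oco}
Let $\mathcal L_1,\mathcal L_2,\dots$ be arbitrary differentiable functions on the unit $\ell_1$ ball of $\R^N$. Suppose that they are $\mu$-strongly convex in the Euclidean norm and that $|\nabla\mathcal L_t|_\infty\le G$. There is an online rule that chooses points $\bs\theta_t$ in the ball, uses one gradient and $O(N)$ operations per round, and satisfies, for all $T$ and all $|\be|_1\le1$,
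\[
\sum_{t=1}^T\{\mathcal L_t(\bs\theta_t)-\mathcal L_t(\be)\}\le C\,\frac{G^2}{\mu}\,(|\be|_0+1)\log(eN)\log(2T).
\]
\end{proposition}

\begin{proof}
Use the coordinate rule with $s_0=1$, $\tau^2=G$, blocks of lengths $m_k=2^k\lceil L\rceil$, and $M_k=\mu m_k/64$. Set
\[
\bs\theta_t=\frac{\bb_t}{\max\{1,|\bb_t|_1\}},\qquad \mathbf g_t=-\nabla\mathcal L_t(\bs\theta_t)-G\,I(|\bb_t|_1>1)\sign(\bb_t).
\]
Let $\ba^{(0)}=\mathbf 0$, and let $\ba^{(k+1)}$ be the average of $\bs\theta_t$ over block $k$.

If $|\bb_t|_1>1$, then $\nabla\mathcal L_t(\bs\theta_t)'(\bs\theta_t-\bb_t)\le G(|\bb_t|_1-1)\le G\sign(\bb_t)'(\bb_t-\be)$. In all cases, therefore,
\[
\mathcal L_t(\bs\theta_t)-\mathcal L_t(\be)\le\mathbf g_t'(\be-\bb_t)-\frac\mu2|\bs\theta_t-\be|_2^2 .
\]
Since $|\mathbf g_t|_\infty\le2G$ and $L\le m_k$, Lemma \ref{l:coord} bounds the regret on block $k$, complete or not, by
\[
\frac{\mu m_k}4|\ba^{(k)}-\be|_2^2-\frac\mu2\sum_{t}|\bs\theta_t-\be|_2^2+C(|\be|_0+1)\frac{G^2L}\mu .
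\]
For $k\ge1$, Jensen's inequality shows that the first term is cancelled by the negative term of block $k-1$. For $k=0$ it is at most $\mu L\le G^2L/\mu$, because strong convexity between two opposite vertices of the ball forces $\mu\le G$. There are at most $1+\log_2T$ blocks.
\end{proof}

\end{document}
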